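\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theointro}{Theorem}
\renewcommand{\thetheointro}{\Alph{theointro}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\newtheorem{example}[theo]{Example}

\newcommand{\Top}{\mathrm{Top}}
\newcommand{\Strat}{\mathrm{Strat}}
\newcommand{\Poset}{\mathrm{Poset}}
\newcommand{\sS}{\mathrm{sSet}}
\newcommand{\Diag}{\mathrm{Diag}}
\newcommand{\Psh}{\mathrm{Psh}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Cyl}{\operatorname{Cyl}}
\newcommand{\Colim}{\operatorname{Colim}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\op}{\mathrm{op}}
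\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Homotopy theory of stratified polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a cartesian model structure on the category of poset-stratified spaces in which every object is fibrant and the cofibrant objects are exactly the spaces with the stratified homotopy type of a polyhedron. Weak equivalences are detected by maps out of cones. Over a fixed poset, the resulting homotopy theory is that of diagrams on a category of cones, which we compute. Douteau's theory is the case in which the only cones used are simplices. For stratifications that need not be compatible with any triangulation we obtain an $\infty$-topos of sheaves, and we show that diagrams no longer suffice.
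\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Since the work of Whitney and Thom, singular spaces have been studied by cutting them into strata. Many invariants attached to such a decomposition, among them intersection homology \cite{GM,King} and the category of exit paths \cite[Appendix A]{HA}, are preserved by stratified homotopy equivalences. One would like a model category that does for these invariants what Quillen's model category of spaces does for ordinary ones. There, every space is fibrant and every polyhedron is cofibrant. The homotopy category therefore consists of polyhedra and homotopy classes of maps, and homotopy groups detect the homotopy equivalences between polyhedra.

S.~Douteau \cite{Dou} constructed a cofibrantly generated model structure on the category $\Strat$ of spaces $X\to P$ stratified over a poset. Its weak equivalences are detected by stratified homotopy groups, which are the homotopy groups of the spaces of maps from stratified simplices. Over a fixed poset $P$, he showed that the resulting model category $\Top_P$ is Quillen equivalent to a category of diagrams on the poset $R(P)$ of finite chains in $P$ (see also \cite{DouKQ}). All objects are fibrant, but few are cofibrant. Later work recovers the stratified homotopy theory of polyhedra under a regularity hypothesis. Douteau and L.~Waas \cite{DW} embedded the homotopy category of triangulable \emph{conically stratified} spaces in that of $\Strat$. P.~Haine \cite{Hai} and S.~Nand-Lal \cite{NL} studied coarser theories related to $\infty$-categories. Waas \cite{Waa} presented all these theories by semi-model structures in which polyhedra are cofibrant, and fibrancy is a horn filling condition. The stratified Whitehead theorems of \cite{Mil,DouS,NL} have hypotheses of the same kind.

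With these weak equivalences, such a hypothesis cannot be removed. Stratify $X=[-2,2]$ and $Y=[-1,1]$ over $\{0<1\}$, with lower strata $[-1,1]$ and $\{0\}$. Collapsing the lower stratum of $X$ gives a map $X\to Y$ that is a weak equivalence in all the theories above. It is not a stratified homotopy equivalence, since no stratum preserving map $Y\to X$ meets both components of the upper stratum.

In this paper we remove the hypothesis by testing with all cones rather than with simplices. By a \emph{polyhedron} we mean a simplicial complex, of any cardinality and over any poset, whose strata are unions of open simplices. If $L$ is stratified over $P_{>p}$, let $c_pL$ be the cone on $L$ with apex in the stratum $p$. The \emph{conical homotopy groups} of $X$ are the homotopy groups of the spaces of stratum preserving maps $c_pL\to X$, where $L$ is a polyhedron. Our main result is the following (Theorems \ref{thm:all} and \ref{thm:strat}).

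\begin{theointro}\label{A}
The category $\Strat$ has a cartesian model structure with the following properties.
\begin{itemize}
\item A map $(X\to P)\to(Y\to Q)$ is a weak equivalence if and only if it is an isomorphism on posets and on all conical homotopy groups.
\item The fibrations are the stratified Hurewicz fibrations, and every object is fibrant.
\item The cofibrant objects are the spaces that are stratified homotopy equivalent to a polyhedron.
\end{itemize}
For every infinite regular cardinal $\kappa$ there is also a cofibrantly generated cartesian model structure, with weak equivalences detected by the cones with fewer than $\kappa$ simplices, in which every object is fibrant and every polyhedron with fewer than $\kappa$ simplices is cofibrant.
\end{theointro}

The homotopy category of the first structure is thus the category of all stratified polyhedra and stratified homotopy classes of maps. To describe it, we fix $P$ and determine which spaces can play the role of Douteau's simplices. Call a nonempty $K\in\Top_P$ \emph{compressible} if, for every continuous map from $K$ to a metric space, $K$ can be deformed within its strata into subsets whose images have arbitrarily small diameter. Every cone is compressible. We prove the following (Theorems \ref{thm:compress} and \ref{thm:diag}).

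\begin{theointro}\label{B}
The functor $\Map(K,-)$ on $\Top_P$ preserves homotopy colimits if and only if $K$ is compressible. For every set $\cK$ of compressible spaces, the functors $\Map(K,-)$ with $K\in\cK$ create a proper, cofibrantly generated model structure on $\Top_P$. It is Quillen equivalent to the category of simplicial functors $\cK^{\op}\to\sS$.
\end{theointro}

When $\cK$ is the set of simplices, this gives \cite[Theorems 2 and 3]{Dou}, that is, the model structure on $\Top_P$ and its equivalence with diagrams on $R(P)$. Taking cones instead classifies polyhedra. Let $\cC_P$ be the $\infty$-category of polyhedral cones, and $\cC_P^\omega$ that of the compact ones (Theorem \ref{thm:cones}).

\begin{theointro}\label{C}
The $\infty$-category of polyhedra over $P$ is equivalent to that of small presheaves on $\cC_P$. The compact polyhedra correspond to the finite presheaves on $\cC_P^\omega$.

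If $p$ is minimal in $P$, then $\cC^\omega_P$ is equivalent to the full subcategory of $\Psh(\cC^\omega_{P\setminus p})\times[1]$ on the pairs $(C,0)$ with $C$ representable, and $(L,1)$ with $L$ built by finite colimits from the representables with apex above $p$.
\end{theointro}

For finite $P$ this is a recursive description in which no topological space appears. Finally, we drop the triangulations (Theorems \ref{thm:wild} and \ref{thm:strat}).

\begin{theointro}\label{D}
The category $\Strat$ has a cofibrantly generated cartesian model structure in which every object is fibrant and every Euclidean neighbourhood retract, with any stratification whatever, is cofibrant. Over each poset it is proper, its weak equivalences are detected by germs of maps from Euclidean spaces, and it presents an $\infty$-topos of sheaves.
\end{theointro}

These statements are sharp in three respects (Section \ref{sec:sharp}). A cone can be omitted from a set of test cones only if it is a homotopy retract of another one. If $P$ is not discrete, no cofibrantly generated simplicial model structure on $\Top_P$ makes all polyhedra bifibrant, and the $\infty$-topos of Theorem \ref{D} cannot be replaced by any category of diagrams.

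Several ideas come from elsewhere. The passage to diagrams follows Elmendorf \cite{Elm} and Dwyer--Kan \cite{DK}. Dror Farjoun \cite{DF} studied diagrams of spaces with a proper class of orbits. For maps of spaces, Chorny and Dwyer \cite{CD} identified his theory with that of small contravariant functors on spaces, and Chorny \cite{Cho} showed that it is not cofibrantly generated. These results and those of Baues and Ferrario \cite{BF} on fibred spaces are close analogues of our case of two strata. In the conically smooth setting, cones and the maps between them are central to the work of Ayala, Francis and Rozenblyum \cite{AFR}. Shrinking an exit path towards its origin is a standard device for homotopy links \cite{Qui}. The first structure of Theorem \ref{A} is a mixed model structure in the style of Cole \cite{Col}.

\subsection*{Linear overview}
Section \ref{sec:cones} contains the geometric part of the argument. After fixing conventions, we show that polyhedra are built from cones, deduce a Whitehead theorem, and characterize compressible spaces.

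Section \ref{sec:filtered} works over a fixed poset. It completes the proof of Theorem \ref{B}, proves Theorem \ref{C}, and constructs the fibres of the model structures of Theorems \ref{A} and \ref{D}. Section \ref{sec:strat} assembles these fibres into model structures on $\Strat$, and Section \ref{sec:sharp} proves the sharpness statements.

Appendix \ref{app} proves a simplicial approximation theorem for arbitrary stratified complexes, which is used in Proposition \ref{prop:gen}.

\section{Cones and conical homotopy groups}\label{sec:cones}

We first recall the elementary homotopy theory of spaces over a poset. We then show that cones generate all polyhedra under homotopy colimits, and that maps out of a cone commute with homotopy colimits.

\subsection{Stratified and filtered spaces}
As in \cite{Dou}, $\Top$ denotes the category of $\Delta$-generated spaces. It is locally presentable and cartesian closed \cite{FR}. It is closed under colimits, open subspaces, and ordinary products with locally compact simplicial complexes. It contains every poset, with the upward closed sets as open sets.

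An object of $\Strat$ is a continuous map $\varphi\colon X\to P$ to a poset. A morphism is a continuous map $f$ together with a compatible map of posets $\widehat f$. The objects of $\Top_P=\Top/P$ are called \emph{filtered spaces}, and $X_p=\varphi^{-1}(p)$. Maps, homotopies and homotopy equivalences between filtered spaces are always stratum preserving. The letter $\kappa$ denotes an infinite regular cardinal.

For a space $S$, we stratify $S\times X$ through $X$, and write $Y\mapsto Y^S$ for the right adjoint of $S\times-$. We use the same symbol for a simplex and its realization. The Kan complex $\Map(X,Y)$ has the maps $\Delta^n\times X\to Y$ as $n$-simplices. Any class of filtered spaces is thereby a simplicial category, hence an $\infty$-category. We write $\Psh$ for $\infty$-categories of presheaves of spaces.

Write $\Cyl(X\leftarrow A\to Y)$ for the double mapping cylinder. The functor $\Map(-,Z)$ sends coproducts to products and double mapping cylinders to homotopy pullbacks. Hence these constructions are coproducts and pushouts in any $\infty$-category of filtered spaces that contains them. A mapping telescope is a double mapping cylinder of coproducts.

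We use two classical facts. The usual proofs of the first \cite[Chapters 4 and 5]{tD} are formal and work over any base. The second is \cite[Proposition 4.1]{Seg}, whose homotopies lie over $X$ and so preserve strata.

\begin{itemize}
\item[(H1)] The homotopy type of $\Cyl(X\leftarrow A\to Y)$ depends only on the diagram in the homotopy category. If $A\to X$ has the homotopy extension property (HEP), the map from this cylinder to $X\cup_AY$ is a homotopy equivalence. So is the map from the telescope of a sequence of maps with the HEP to its colimit. The maps $\partial\Delta^n\times T\to\Delta^n\times T$ have the HEP, which is stable under coproducts and pushouts.
\item[(H2)] Let $\cU=(U_i)$ be a numerable open cover of $X$, and put $U_\sigma=\bigcap_{i\in\sigma}U_i$. Build $X_\cU$ from $\coprod U_i$ by attaching, at stage $n\geq1$, the spaces $\Delta^n\times U_\sigma$ with $|\sigma|=n+1$ along $\partial\Delta^n\times U_\sigma$. Then the projection $X_\cU\to X$ has a section and is a homotopy equivalence.
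\end{itemize}

\begin{defin}
Let $\cK$ be a class of filtered spaces. A map $f$ is a \emph{$\cK$-equivalence} if $\Map(K,f)$ is a weak equivalence for all $K\in\cK$. We write $\gen\cK$ for the smallest class that contains $\cK$ and is closed under homotopy equivalence, coproducts and double mapping cylinders. The class $\gen\cK_\kappa$ is defined likewise, allowing only coproducts of fewer than $\kappa$ objects.
\end{defin}

\begin{lemma}\label{lem:formal}
Every $\cK$-equivalence $f$ is a $\gen\cK$-equivalence. If its source and target lie in $\gen\cK$, it is a homotopy equivalence.
\end{lemma}

\begin{proof}
The class of $T$ such that $\Map(T,f)$ is a weak equivalence is closed under the three operations. The second claim is the Yoneda lemma in the homotopy category of $\gen\cK$.
\end{proof}

\subsection{Polyhedra and cones}

\begin{defin}
A \emph{polyhedron} is a stratified space admitting a triangulation, with the weak topology, such that $\varphi$ is constant on each open simplex. It is \emph{$\kappa$-small} if the triangulation can be chosen with fewer than $\kappa$ simplices.
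\end{defin}

A \emph{labelled complex} is a simplicial complex $K$ with vertices labelled in $P$, such that any two labels on a simplex are comparable. We view a point $x\in|K|$ as a vector of barycentric coordinates, and write $|z|$ for the sum of the coordinates of a vector $z$. Letting $\varphi(x)$ be the largest label on $\supp x$ makes $|K|$ a polyhedron. Every polyhedron arises in this way, by barycentric subdivision. If $f,g\colon T\to|K|$ are maps such that $\supp f(x)\cup\supp g(x)$ is always a simplex, then the \emph{linear homotopy} $(1-s)f+sg$ preserves strata.

\begin{defin}
Let $p\in P$ and $L\in\Top_{P_{>p}}$. The \emph{cone} $c_pL$ is the quotient of $\{v\}\sqcup(L\times[0,1])$ that identifies $L\times\{0\}$ with $v$. It is stratified by $\varphi(v)=p$ and $\varphi[x,t]=\varphi(x)$ for $t>0$, and we say that it has \emph{apex} $p$. Let $\cC_P$ be the class of cones on polyhedra, and $\cC_P^\kappa$ a set of representatives of the cones on $\kappa$-small polyhedra.
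\end{defin}

The empty $L$ is allowed. The simplex with labels $p_0<\dots<p_n$ is the cone, with apex $p_0$, on the simplex with labels $p_1<\dots<p_n$.

\begin{prop}\label{prop:gen}
A filtered space lies in $\gen{\cC_P}$ if and only if it is homotopy equivalent to a polyhedron. It lies in $\gen{\cC_P^\kappa}_\kappa$ if and only if it is homotopy equivalent to a $\kappa$-small polyhedron. Every locally finite polyhedron lies in $\gen{\cC_P^\omega}$.
\end{prop}

\begin{proof}
Let $K$ be a labelled complex. The cover of $|K|$ by the open stars of vertices is numerable. Its nonempty finite intersections are the sets $U_\sigma=\{x\mid\sigma\subseteq\supp x\}$, where $\sigma$ is a simplex. Let $p$ be the largest label of $\sigma$ and $b_\sigma$ its barycentre. Let $L_\sigma$ consist of the simplices $\tau$, with all labels above $p$, such that $\sigma\cup\tau$ is a simplex. For $x\in U_\sigma$ write $x=x'+x''$, where $x''$ is the part supported on labels above $p$. The maps
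\[
x\longmapsto |x'|\,v+x'',\qquad (1-t)v+ty\longmapsto(1-\tfrac t2)\,b_\sigma+\tfrac t2\,y
\]
between $U_\sigma$ and $c_p|L_\sigma|$ are inverse to each other up to linear homotopies. By (H1) and (H2), $|K|$ lies in the class generated by these cones. This gives both ``if'' statements and the last one.

Conversely, cones on polyhedra and coproducts of polyhedra are polyhedra. It remains to treat the double mapping cylinder of a diagram $|K_0|\leftarrow|A|\to|K_1|$. By Theorem \ref{thm:approx}, after subdividing $A$ the first map is homotopic to a label preserving simplicial map. After a further subdivision $A'$, so is the second. Send each vertex of $A'$ to a vertex of largest label in its support in $A$. This gives a simplicial map $A'\to A$ that is linearly homotopic to the identity. We may therefore assume that both maps are label preserving simplicial maps $g_i\colon A\to K_i$.

Let $K_i'$ have as vertices those of $K_i$ and those of $A$. A finite set is a simplex of $K_i'$ if its image under $\mathrm{id}\sqcup g_i$ is a simplex of $K_i$. The retraction $K_i'\to K_i$ extends $g_i$, and a linear homotopy shows that it is a homotopy equivalence. So we may replace the $g_i$ by the inclusions $A\subseteq K_i'$. Their double mapping cylinder is a polyhedron, as one sees by triangulating the prisms. All these steps preserve $\kappa$-smallness.
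\end{proof}

\subsection{Conical homotopy groups}

\begin{defin}
Let $X$ be a filtered space. Its \emph{conical homotopy groups} are the sets $\pi_0\Map(C,X)$ and the groups $\pi_n(\Map(C,X),\phi)$, for $C\in\cC_P$, $\phi\colon C\to X$ and $n\geq1$. A map that induces bijections on all of them, that is, a $\cC_P$-equivalence, is called a \emph{conical equivalence}.
\end{defin}

When $C$ is a simplex, these are the stratified homotopy groups of \cite{Dou}. Lemma \ref{lem:formal} and Proposition \ref{prop:gen} give a Whitehead theorem with no regularity hypothesis.

\begin{cor}
A map between polyhedra over $P$ is a homotopy equivalence if and only if it is a conical equivalence. For locally finite polyhedra it is enough to test compact cones.
\end{cor}

\subsection{Compressible spaces}

We say that a simplicial functor $E\colon\Top_P\to\sS$ \emph{preserves homotopy colimits} if the canonical maps
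\[
\coprod E(X_i)\to E\Big(\coprod X_i\Big),\qquad \Cyl(EX\leftarrow EA\to EY)\to E\big(\Cyl(X\leftarrow A\to Y)\big)
\]
are always weak equivalences. By (H1), such a functor sends pushouts along maps with the HEP to homotopy pushouts. Moreover $\colim E(X_n)\to E(\colim X_n)$ is a weak equivalence for every sequence of maps with the HEP.

\begin{defin}
A nonempty filtered space $K$ is \emph{compressible} if, for every continuous map $g$ from $K$ to a metric space and every $\varepsilon>0$, the identity of $K$ is homotopic to a map $r$ such that $g(r(K))$ has diameter less than $\varepsilon$.
\end{defin}

\begin{theo}\label{thm:compress}
The functor $\Map(K,-)$ preserves homotopy colimits if and only if $K$ is compressible. Every cone $c_pL$ is compressible, whatever $L\in\Top_{P_{>p}}$ may be.
\end{theo}

\begin{proof}
Let $K$ be compressible. For a coproduct, apply Lemma \ref{lem:small} to the projection onto the discrete index set. For $Z=\Cyl(X\leftarrow A\to Y)$, apply it to the projection $Z\to[0,1]$ and the cover by $[0,2/3)$ and $(1/3,1]$. Let $U$ and $V$ be the preimages of these intervals. The lemma shows that $\Map(K,Z)$ is the homotopy pushout of $\Map(K,U)$ and $\Map(K,V)$ along their intersection $\Map(K,U\cap V)$. This is the claim, since sliding along the cylinder deformation retracts $U$, $V$ and $U\cap V$ onto $X$, $Y$ and $A$.

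Conversely, suppose that $\Map(K,-)$ preserves homotopy colimits. The case of the empty coproduct shows that $K\neq\emptyset$. Given $g$ and $\varepsilon$, let $\cU$ be the numerable cover of $K$ by the preimages of the open balls of radius $\varepsilon/3$. For $n\geq1$ the map $\Map(K,\partial\Delta^n\times U_\sigma)\to\Map(K,\Delta^n\times U_\sigma)$ is surjective on $\pi_0$. Hence so is $\coprod\Map(K,U_i)\to\Map(K,K_\cU)$. The section $K\to K_\cU$ of (H2) is therefore homotopic to a map into some $U_i$. Projecting to $K$ gives $r$.

Finally, let $g$ be a map from $c_pL$ to a metric space. The function
\[
m(x,t)=t+\max_{t'\leq t}d\big(g[x,t'],g(v)\big)
\]
is continuous on $L\times[0,1]$ and strictly increasing in $t$, with $m(x,0)=0$ and $m(x,1)\geq1$. So there is a continuous function $e\colon L\to(0,1]$ with $m(x,e(x))=\min(1,\varepsilon/3)$. Take $r[x,t]=[x,e(x)t]$.
\end{proof}

\begin{lemma}\label{lem:small}
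Let $K$ be compressible, and let $u\colon X\to M$ be a continuous map from a filtered space to a metric space. Let $\mathcal V$ be an open cover of $M$ with a Lebesgue number $\varepsilon>0$. Then the inclusion
\[
S=\bigcup_{V\in\mathcal V}\Map(K,u^{-1}V)\ \subseteq\ Z=\Map(K,X)
\]
is a weak equivalence.
\end{lemma}

\begin{proof}
It suffices to deform every map $(D^n,S^{n-1})\to(|Z|,|S|)$, $n\geq0$, into $|S|$ through maps of pairs. By classical simplicial approximation, we may assume that the map is the realization of a simplicial map $(B,A)\to(Z,S)$, where $(B,A)$ is a finite ordered triangulation of $(D^n,S^{n-1})$. Let $F\colon|B|\times K\to X$ be its adjoint.

The assignment $k\mapsto uF(-,k)$ is a continuous map from $K$ to the space $C(|B|,M)$ with the uniform metric. Choose a homotopy $r_t$, with $r_0=\mathrm{id}$, such that the image of $r_1(K)$ has diameter less than $\varepsilon/4$. Fix $k_0\in r_1(K)$. Choose a subdivision $B'$ of $B$ such that $uF(\sigma\times\{k_0\})$ has diameter less than $\varepsilon/4$ for each simplex $\sigma$ of $B'$. Then each set $uF(\sigma\times r_1(K))$ lies in a member of $\mathcal V$.

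Subdivide the cell complex $[0,1]\times B$ into an ordered simplicial complex $B''$ with ends $B$ and $B'$. The map $(t,b,k)\mapsto F(b,r_t(k))$ is adjoint to a simplicial map $B''\to Z$. It extends the given map on $B$, and it sends both $B'$ and the subdivision of $[0,1]\times A$ into $S$. This is the required deformation.
\end{proof}

The same argument applies to germs, with no hypothesis on the source.

\begin{lemma}\label{lem:germ}
Let $x$ be a point of a filtered space $T$. The functor $X\mapsto\colim_N\Map(N,X)$, where $N$ runs over the open neighbourhoods of $x$, preserves homotopy colimits.
\end{lemma}

\begin{proof}
Let $S_N\subseteq Z_N$ be the inclusion of Lemma \ref{lem:small} for $K=N$. A map from a finite pair $(B,A)$ to $\colim(Z_N,S_N)$ comes from some $N$. After shrinking $N$, the image of $N\to C(|B|,M)$ has diameter less than $\varepsilon/4$, and the preceding proof applies with $r_t=\mathrm{id}$. So $\colim S_N\to\colim Z_N$ is a weak equivalence. Conclude as in the first paragraph of the proof of Theorem \ref{thm:compress}.
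\end{proof}

\section{Model categories of filtered spaces}\label{sec:filtered}

The poset $P$ is fixed in this section. We attach a model structure to every set of test spaces and compare it with a category of diagrams (Theorem \ref{thm:diag}). We then treat the proper class of all cones (Theorem \ref{thm:all}), compute the category of cones (Theorem \ref{thm:cones}), and pass to arbitrary stratifications (Theorem \ref{thm:wild}).

\subsection{Quillen equivalence with a category of diagrams}
For a set $\cK$ of filtered spaces, let $\Diag(\cK)$ be the category of simplicial functors $\cK^{\op}\to\sS$, with the projective model structure. It presents $\Psh(\cK)$ \cite[Proposition 4.2.4.4]{HTT}. Its generating cofibrations are the maps $\partial\Delta^n\times h_K\to\Delta^n\times h_K$, where $h_K=\Map(-,K)$. There is a simplicial adjunction
\[
\Colim\colon\Diag(\cK)\rightleftarrows\Top_P\colon D,\qquad DX=\Map(-,X),\quad\Colim(S\times h_K)=|S|\times K.
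\]
A \emph{cell diagram} is the colimit of a sequence $\emptyset=F_0\to F_1\to\cdots$ of pushouts of coproducts of generating cofibrations. Since these have finitely presentable domains, every diagram receives a trivial fibration from a cell diagram.

\begin{theo}\label{thm:diag}
Let $\cT$ be a set of filtered spaces.
\begin{enumerate}
\item There is a cofibrantly generated simplicial model structure $\Top_P^\cT$ in which $f$ is a weak equivalence, or a fibration, if and only if $\Map(T,f)$ is one for all $T\in\cT$. Every object is fibrant, and the members of $\cT$ are cofibrant.
\item Suppose that $\cK\subseteq\cT\subseteq\gen\cK$, where $\cK$ consists of compressible spaces. Then $\Top_P^\cT$ is proper, and $\Colim\colon\Diag(\cK)\rightleftarrows\Top_P^\cT\colon D$ is a Quillen equivalence. The functor $D$ induces an equivalence of $\infty$-categories $\gen\cK\simeq\Psh(\cK)$.
\end{enumerate}
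\end{theo}

\begin{proof}
(1) We transfer the model structure from $\prod_\cT\sS$, using \cite[Theorem 11.3.2]{Hir}. As $\Top_P$ is locally presentable, we need only check that a map $i\colon A\to B$ with the left lifting property against all fibrations is a weak equivalence. Since mapping spaces are Kan complexes, $A\to P$ and $B^{[0,1]}\to B\times_PB$ are fibrations. Lifting against the first gives a retraction of $i$. Lifting against the second shows that this retraction is a homotopy inverse. The structure is simplicial because the functors $\Map(T,-)$ preserve limits and cotensors.

(2) By Lemma \ref{lem:formal}, the weak equivalences are the $\cK$-equivalences. The structure is right proper since all objects are fibrant. Cofibrations have the HEP, because $X^{[0,1]}\to X$ is always a trivial fibration. By Theorem \ref{thm:compress}, each $\Map(K,-)$ sends pushouts along cofibrations to homotopy pushouts. This gives left properness.

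The functor $D$ preserves fibrations, and it preserves and reflects weak equivalences. Lemma \ref{lem:unit}, applied to systems with one object, shows that the unit is a weak equivalence on cofibrant diagrams. So the adjunction is a Quillen equivalence.

For any $X$, choose a trivial fibration $F\to DX$ from a cell diagram. The space $\Colim F$ is cofibrant and lies in $\gen\cK$, and $\Colim F\to X$ is a weak equivalence. It is a homotopy equivalence if $X$ is cofibrant, and also if $X\in\gen\cK$. Hence $\gen\cK$ consists of the spaces homotopy equivalent to cofibrant ones, and the last claim follows.
\end{proof}

\begin{lemma}\label{lem:unit}
Let $(K_a)$ be a cofiltered system in a set $\cK$ of filtered spaces. Suppose that $\colim_a\Map(K_a,-)$ preserves homotopy colimits. Then for every cofibrant $F\in\Diag(\cK)$, the map
\[
\colim_aF(K_a)\longrightarrow\colim_a\Map(K_a,\Colim F)
\]
is a weak equivalence.
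\end{lemma}

\begin{proof}
Both sides are simplicial functors of $F$ and preserve coproducts up to weak equivalence. Both send cell attachments to homotopy pushouts, and sequences of cell attachments to homotopy colimits. For the right side this holds because $\Colim$ turns cell attachments into maps with the HEP. The map is an isomorphism for $F=h_K$. It is therefore a weak equivalence for $\Delta^n\times h_K$, and by induction on cells for $S\times h_K$ with $S$ finite. The claim follows for cell diagrams, and for their retracts.
\end{proof}

\begin{example}\label{ex:kappa}
Take for $\cT$ a set of representatives of the $\kappa$-small polyhedra, and $\cK=\cC_P^\kappa$. Proposition \ref{prop:gen} shows that Theorem \ref{thm:diag}(2) applies. We write $\Top_P^\kappa$ for this model category.
\end{example}

\begin{example}
Take for $\cT=\cK$ the simplices labelled by the chains $p_0<\dots<p_n$. Then $\Top_P^\cT$ is the model category of \cite{Dou}. The space of maps between two such simplices is empty unless the first is a face of the second, in which case it is contractible by linear homotopies. So $R(P)\to\cK$ is an equivalence of $\infty$-categories, and we recover Douteau's equivalence with diagrams on $R(P)$. Restriction from $\Psh(\cC_P^\kappa)$ to $\Psh(R(P))$ has fully faithful left and right adjoints. His homotopy theory is thus both a localization and a colocalization of that of $\Top_P^\kappa$.
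\end{example}

\subsection{The model category of all polyhedra}
A \emph{Hurewicz fibration} is a map with the right lifting property against $j_Z\colon Z\times\{0\}\to Z\times[0,1]$ for all filtered spaces $Z$. The functors $\Map(Z,-)$ send such maps to Kan fibrations.

\begin{theo}\label{thm:all}
There is a proper simplicial model structure on $\Top_P$ whose weak equivalences are the conical equivalences and whose fibrations are the Hurewicz fibrations. Every object is fibrant. An object is cofibrant if and only if it is homotopy equivalent to a polyhedron.
\end{theo}

\begin{proof}
Define cofibrations by the left lifting property against trivial fibrations. Let $q$ be a trivial fibration and let $T$ be homotopy equivalent to a polyhedron. By Lemma \ref{lem:formal} and Proposition \ref{prop:gen}, $\Map(T,q)$ is a trivial Kan fibration. So the maps $\partial\Delta^k\times T\to\Delta^k\times T$ are cofibrations, and in particular $T$ is cofibrant.

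Lemma \ref{lem:moore} factors any map as a trivial cofibration followed by a fibration. For the other factorization, apply Lemma \ref{lem:cells}, and then apply Lemma \ref{lem:moore} to the second factor. If $f$ is a trivial cofibration, write $f=qi$ as in Lemma \ref{lem:moore}. Then $q$ is a trivial fibration, so $f$ is a retract of $i$ and lifts against all fibrations. The remaining axioms are clear, as is the fibrancy of all objects.

Let $X$ be cofibrant. Factoring $\emptyset\to X$ as above gives a trivial fibration $q\colon Z\to X$ with $Z\in\gen{\cC_P}$, and $X$ is a retract of $Z$. So $\Map(Z,q)$ and $\Map(X,q)$ are both weak equivalences, and $q$ is a homotopy equivalence. By Proposition \ref{prop:gen}, $X$ is homotopy equivalent to a polyhedron.

The pushout product of $\partial\Delta^k\to\Delta^k$ with $j_Z$ is isomorphic to $j_{\Delta^k\times Z}$. Hence the pullback cotensor of a fibration with an inclusion of simplicial sets is a fibration. Applying the functors $\Map(C,-)$ shows that it is trivial when either map is. So the structure is simplicial. Properness follows as in Theorem \ref{thm:diag}.
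\end{proof}

The first lemma is the classical Moore path factorization; compare \cite{BR}.

\begin{lemma}\label{lem:moore}
Every map $f\colon X\to Y$ factors as $qi$, where $q$ is a Hurewicz fibration and $i$ is a homotopy equivalence with the left lifting property against all Hurewicz fibrations.
\end{lemma}

\begin{proof}
Let $\Gamma\subseteq(X\times_PY^{[0,\infty)})\times[0,\infty)$ consist of the triples $(x,\gamma,\ell)$ such that $\gamma(0)=f(x)$ and $\gamma$ is constant on $[\ell,\infty)$. Put $i(x)=(x,f(x),0)$, $\rho(x,\gamma,\ell)=x$ and $q(x,\gamma,\ell)=\gamma(\ell)$. A homotopy in $Y$ lifts along $q$ by appending its tracks to the paths $\gamma$, so $q$ is a Hurewicz fibration. For $t\geq0$ put
\[
d_t(x,\gamma,\ell)=\big(x,\gamma(\min(-,t)),\min(\ell,t)\big).
\]
Then $d_0=i\rho$ and $d_{\ell(z)}(z)=z$, so $i$ is a homotopy equivalence.

Let $\pi\colon E\to B$ be a Hurewicz fibration, and let $a\colon X\to E$ and $b\colon\Gamma\to B$ satisfy $\pi a=bi$. Lift the homotopy $bd_t$, one unit interval at a time, to $G\colon\Gamma\times[0,\infty)\to E$ with $G(-,0)=a\rho$. Then $z\mapsto G(z,\ell(z))$ solves the lifting problem.
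\end{proof}

The second is a small object argument for a proper class, as in \cite{DF,CD}. Theorem \ref{thm:compress} takes the place of smallness.

\begin{lemma}\label{lem:cells}
Every map $X\to Y$ factors as $X\to Z\to Y$, where $Z\to Y$ is a conical equivalence, and $X\to Z$ is the composite of a sequence of pushouts of coproducts of maps $\partial\Delta^k\times T\to\Delta^k\times T$ with $T$ a polyhedron.
\end{lemma}

\begin{proof}
For a filtered space $E$, consider the maps to $E$ from ordered simplices with labels $p_0\leq\dots\leq p_n$. They form a semi-simplicial set. Its realization $T(E)$ maps to $E$, and is a polyhedron, triangulated by its second barycentric subdivision. Any labelled complex can be ordered so that the labels weakly increase along each simplex. Hence every map from a polyhedron to $E$ factors through $T(E)$.

Put $Z_0=X$. Given $Z_n\to Y$, let
\[
E_k=Z_n^{\partial\Delta^k}\times_{Y^{\partial\Delta^k}}Y^{\Delta^k}.
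\]
Form $Z_{n+1}\to Y$ by attaching $\Delta^k\times T(E_k)$ to $Z_n$ along $\partial\Delta^k\times T(E_k)$, for all $k\geq0$, using the adjoints of $T(E_k)\to E_k$. Let $Z=\colim Z_n$.

Let $C\in\cC_P$. A lifting problem of $\partial\Delta^k\to\Delta^k$ against $\Map(C,Z_n)\to\Map(C,Y)$ is a map $C\to E_k$. It factors through $T(E_k)$, so it has a solution in $\Map(C,Z_{n+1})$. Thus $\colim\Map(C,Z_n)\to\Map(C,Y)$ is a trivial Kan fibration. By Theorem \ref{thm:compress}, the map $\colim\Map(C,Z_n)\to\Map(C,Z)$ is a weak equivalence. Hence so is $\Map(C,Z)\to\Map(C,Y)$.
\end{proof}

\begin{remark}
An inclusion of subcomplexes need not be a cofibration. For instance, the inclusion of the apex of a cone on a nonempty space does not have the HEP. This is why the obstruction to transferring a model structure from stratified simplicial sets \cite[Appendix A]{DW} does not apply.
\end{remark}

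\subsection{The category of cones}
A presheaf on the large $\infty$-category $\cC_P$ is \emph{small} if it is left Kan extended from some $\cC_P^\kappa$. The \emph{$\kappa$-closure} of a class of presheaves is its closure under pushouts and coproducts of fewer than $\kappa$ objects. The finite presheaves are the $\omega$-closure of the representables.

\begin{theo}\label{thm:cones}
Let $P$ be any poset.
\begin{enumerate}
\item The functor $X\mapsto\Map(-,X)$ is an equivalence from the $\infty$-category of polyhedra over $P$ to that of small presheaves on $\cC_P$.
\item Under $\gen{\cC_P^\kappa}\simeq\Psh(\cC_P^\kappa)$, the $\kappa$-small polyhedra correspond to the $\kappa$-closure of the representables.
\item Let $p$ be minimal in $P$. Then $\cC_P^\kappa$ is equivalent to the full subcategory of $\Psh(\cC^\kappa_{P\setminus p})\times[1]$ on the pairs $(C,0)$ with $C$ representable, and $(L,1)$ with $L$ in the $\kappa$-closure of the representables with apex above $p$. The pairs $(L,1)$ correspond to the cones with apex $p$.
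\end{enumerate}
\end{theo}

\begin{proof}
By Theorem \ref{thm:compress}, the functor $X\mapsto\Map(-,X)$ from $\gen{\cC_P^\kappa}\simeq\Psh(\cC_P^\kappa)$ to presheaves on $\cC_P$ preserves coproducts and pushouts, hence all small colimits. It also preserves representables. So it is the left Kan extension functor, which is fully faithful. By Proposition \ref{prop:gen}, the union of the classes $\gen{\cC_P^\kappa}$ consists of the spaces homotopy equivalent to polyhedra. This proves (1). Statement (2) is the second assertion of that proposition.

For (3), let $\mathcal B$ be the full simplicial subcategory of $\Top_{P\setminus p}\times[1]$ on the pairs $(C,0)$ with $C\in\cC^\kappa_{P\setminus p}$, and $(L,1)$ with $L$ a $\kappa$-small polyhedron over $P_{>p}$. By Theorem \ref{thm:diag}, and Proposition \ref{prop:gen} for $P_{>p}$, it presents the $\infty$-category in the statement. Define a simplicial functor on $\mathcal B$ by $(C,0)\mapsto C$ and $(L,1)\mapsto c_pL$, sending a map $C\to L$ to its composite with $L=L\times\{1\}\subseteq c_pL$. As $p$ is minimal, this functor reaches every object of $\cC_P^\kappa$. There are no maps $c_pL\to C$, since $C_p$ is empty. The other mapping spaces are identified by Lemma \ref{lem:conemaps}.
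\end{proof}

\begin{lemma}\label{lem:conemaps}
Let $L,M\in\Top_{P_{>p}}$. The map $c_p\colon\Map(L,M)\to\Map(c_pL,c_pM)$ is a homotopy equivalence. If $K\in\Top_P$ has $K_p=\emptyset$, so is the map $\Map(K,M)\to\Map(K,c_pM)$.
\end{lemma}

\begin{proof}
The second claim holds because $\Map(K,c_pM)=\Map(K,M\times(0,1])$. For the first, put $s\cdot[y,t]=[y,st]$. Given $F\colon c_pL\to c_pM$, write $F[x,1]=[f(x),h(x)]$ with $h>0$. The assignment $F\mapsto f$ is a left inverse of $c_p$. The three homotopies, with parameter $s$, that send $[x,t]$ to
\[
(1-s+st)\cdot F[x,t],\qquad t\cdot F[x,s+(1-s)t],\qquad\big[f(x),\,t((1-s)h(x)+s)\big]
\]
lead successively from $F$ to $c_pf$. They preserve strata and are continuous in $F$.
\end{proof}

For finite $P$, statement (3) determines $\cC_P^\kappa$ by induction, starting from $\cC^\kappa_\emptyset=\emptyset$. For any $P$, the $\infty$-category $\cC_P^\omega$ is the union of its full subcategories $\cC_Q^\omega$, with $Q\subseteq P$ finite.

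\begin{example}
Let $P=\{0<1\}$ and $\kappa=\omega$. There is one cone with apex $1$, a point, and the cones with apex $0$ form the $\infty$-category of finite complexes. Every map $(*,0)\to(L,1)$ factors uniquely through $(*,1)$. So a presheaf on $\cC_P^\omega$ consists of an arbitrary contravariant functor $A$ from finite homotopy types to spaces, a space $U$, and a map $A(*)\to U$. Douteau's diagram is the part $A(\emptyset)\leftarrow A(*)\to U$, formed by the two strata and the homotopy link. For the spaces $X$ and $Y$ of the introduction, $A(S^0)$ has two and four components respectively.
\end{example}

\subsection{Arbitrary stratifications}
Let $\cE$ be the set of all open subsets $U$ of the spaces $\mathbb R^n$, with all possible continuous maps $U\to P$. For $F\in\Diag(\cE)$ and $x\in U\in\cE$, the \emph{stalk} of $F$ at $x$ is $\colim_NF(N)$, where $N$ runs over the open neighbourhoods of $x$ in $U$. Call $F$ a \emph{sheaf} if its restriction to the open subsets of each $U\in\cE$ is a sheaf of spaces.

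\begin{theo}\label{thm:wild}
The model category $\Top_P^\cE$ is proper. Every Euclidean neighbourhood retract, with any stratification over $P$, is cofibrant. A map $f$ is a weak equivalence if and only if $Df$ is a weak equivalence on all stalks. The functor $D$ identifies the underlying $\infty$-category with the full subcategory of sheaves in $\Psh(\cE)$, and this is an $\infty$-topos.
\end{theo}

\begin{proof}
Let $r\colon U\to X$ be a retraction from an open subset of $\mathbb R^n$. Stratifying $U$ by $\varphi r$ exhibits $X$ as a retract of a member of $\cE$, so $X$ is cofibrant.

By (H2), $DX$ is a sheaf for every $X$. On an open subset of $\mathbb R^n$, a map of sheaves of spaces is an equivalence if and only if it is one on stalks \cite[Theorem 7.2.3.6 and Corollary 7.2.1.17]{HTT}. This gives the description of the weak equivalences. Properness then follows from Lemma \ref{lem:germ}, as in Theorem \ref{thm:diag}.

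By Lemmas \ref{lem:germ} and \ref{lem:unit}, the unit $F\to D\Colim F$ is an equivalence on stalks for every cofibrant $F$. If $F$ is a sheaf, it is therefore a weak equivalence. Since $D$ takes values in sheaves and reflects weak equivalences, it induces an equivalence onto the sheaves. These form an accessible localization of $\Psh(\cE)$ which inverts exactly the maps that are equivalences on stalks. Stalks preserve finite limits, so this class of maps is stable under pullback. The localization is therefore left exact \cite[Proposition 6.2.1.1]{HTT}, and the sheaves form an $\infty$-topos.
\end{proof}

\section{Model categories of stratified spaces}\label{sec:strat}

We now let the poset vary. The gluing procedure is that of Cagne and Melli\`es \cite{CM}, as used in \cite{Dou}. In our situation it can be checked directly.

A map of posets $\alpha\colon P\to Q$ gives an adjunction $\alpha_*\colon\Top_P\rightleftarrows\Top_Q\colon\alpha^*$, by composition and pullback. A stratified map $f\colon X\to Y$ with $\widehat f=\alpha$ corresponds to a map $f_\triangleright\colon\alpha_*X\to Y$ in $\Top_Q$, and also to a map $f^\triangleleft\colon X\to\alpha^*Y$ in $\Top_P$. Let $\cT$ be one of the following classes of stratified spaces, and give each $\Top_P$ the indicated model structure:
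\begin{itemize}
\item[(a)] all polyhedra, with the structure of Theorem \ref{thm:all};
\item[(b)] the $\kappa$-small polyhedra, with the structure of Example \ref{ex:kappa};
\item[(c)] the arbitrarily stratified open subsets of Euclidean spaces, with the structure of Theorem \ref{thm:wild}.
\end{itemize}
The next result completes the proofs of Theorems \ref{A} and \ref{D}.

\begin{theo}\label{thm:strat}
In each case, $\Strat$ has a cartesian model structure in which a map $f$ is
\begin{itemize}
\item a weak equivalence if $\widehat f$ is an isomorphism and $f^\triangleleft$ is a weak equivalence,
\item a fibration if $f^\triangleleft$ is a fibration,
\item a cofibration if $f_\triangleright$ is a cofibration.
\end{itemize}
Every object is fibrant, and $X\to P$ is cofibrant if and only if it is cofibrant in $\Top_P$. In cases (b) and (c), the structure is cofibrantly generated.
\end{theo}

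\begin{proof}
By Lemma \ref{lem:strat}, $\Strat$ is locally presentable and cartesian closed. In each case, $\cT$ is stable under finite products and under the functors $\alpha_*$, and the weak equivalences of $\Top_P$ are detected by the members of $\cT$ over $P$. Since $\Map(Z,\alpha^*Y)=\Map(\alpha_*Z,Y)$, the functors $\alpha^*$ preserve weak equivalences and fibrations.

\emph{The axioms.} A map $f$ is a weak equivalence if and only if $\widehat f$ is invertible and $f$ induces a weak equivalence on the spaces of all stratified maps from each $T\in\cT$. So weak equivalences satisfy two out of three and are closed under retracts. The two factorizations are obtained by factoring $f_\triangleright$ in $X\to\alpha_*X\to Y$, and $f^\triangleleft$ in $X\to\alpha^*Y\to Y$.

Consider a lifting problem of $i$ against $q$, where $\widehat i$ or $\widehat q$ is invertible. The square of posets has a unique diagonal $\delta$. By adjunction, the problem is equivalent to a lifting problem of $i_\triangleright$ against $\delta^*(q^\triangleleft)$. This gives the lifting axioms. Conversely, every lifting problem of $i_\triangleright$, or against $q^\triangleleft$, within a fibre arises in this way. So cofibrations and fibrations are characterized by their lifting properties, and are closed under retracts. The description of the fibrant and cofibrant objects is immediate.

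\emph{Generators.} Let $J$ be the class of maps $j_Z\colon Z\times\{0\}\to Z\times[0,1]$. Here $Z\in\Strat$ is arbitrary in case (a), and $Z=\Delta^n\times T$ with $T\in\cT$ in cases (b) and (c). By adjunction, the fibrations are the maps with the right lifting property against $J$. Let $I_0$ consist of the three maps between empty spaces that lie over
\[
\emptyset\to\{0\},\qquad\{0\}\sqcup\{1\}\to\{0\},\qquad\{0\}\sqcup\{1\}\to\{0<1\}.
\]
A map $f$ lifts against $I_0$ exactly when $\widehat f$ is bijective and reflects the order. Let $I_1$ consist of the maps $\partial\Delta^n\times T\to\Delta^n\times T$ with $T\in\cT$, over the identity of the poset of $T$. The trivial fibrations are then the maps with the right lifting property against $I=I_0\cup I_1\cup J$. In cases (b) and (c) it suffices to use those $T$ whose stratification is surjective. These form a set up to isomorphism, so the structure is cofibrantly generated.

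\emph{Products.} The terminal object is cofibrant. It suffices to check the pushout product axiom on $I$ and $J$, by the adjunction argument of \cite[Lemma 4.2.4]{Hov}, which applies equally to classes. The pushout product of a map in $I_0$ with any $f$ is a map between empty spaces. It is thus a cofibration, and it is invertible if $\widehat f$ is. The pushout product of two maps in $I_1$ is isomorphic to a map in $I_1$. Finally, the pushout product of $j_Z$ with $\partial\Delta^n\times T\to\Delta^n\times T$ is isomorphic to $j_{\Delta^n\times T\times Z}$, and its pushout product with $j_{Z'}$ is isomorphic to $j_{[0,1]\times Z'\times Z}$. Both lie in $J$ up to isomorphism.
\end{proof}

\begin{lemma}\label{lem:strat}
The category $\Strat$ is locally presentable and cartesian closed.
\end{lemma}

\begin{proof}
It is the comma category of the identity of $\Top$ and the functor $\Poset\to\Top$. The latter preserves filtered colimits and finite products. Hence $\Strat$ is accessible, and its colimits and finite products are computed separately on spaces and on posets. It is therefore locally presentable. Since $\Top$ and $\Poset$ are cartesian closed, each functor $X\times-$ preserves colimits, and so has a right adjoint.
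\end{proof}

\section{Sharpness of the results}\label{sec:sharp}

We show in turn that the cones are needed as test spaces, that cofibrant generation requires a cardinal bound, and that sheaves are needed once triangulations are abandoned.

\begin{prop}
Let $\cK\subseteq\cC_P$ be a set, and let $C\in\cC_P$. Every $\cK$-equivalence between polyhedra is a $\{C\}$-equivalence if and only if $C$ is a homotopy retract of a member of $\cK$.
\end{prop}

\begin{proof}
The condition is clearly sufficient. Conversely, the proof of Theorem \ref{thm:diag} gives a $\cK$-equivalence $Z\to C$ with $Z\in\gen\cK$. By Proposition \ref{prop:gen} we may take $Z$ to be a polyhedron. If this map is a $\{C\}$-equivalence, the identity of $C$ lifts to $Z$ up to homotopy. By Theorem \ref{thm:compress}, every map from $C$ to a space in $\gen\cK$ factors up to homotopy through a member of $\cK$.
\end{proof}

From now on, assume that $P$ contains two elements $p<q$.

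\begin{prop}
For every set $\mathcal G$ of filtered spaces, there is a $\mathcal G$-equivalence between polyhedra that is not a homotopy equivalence. Hence no cofibrantly generated simplicial model structure on $\Top_P$ makes all polyhedra bifibrant.
\end{prop}

\begin{proof}
Let $\lambda$ be an infinite regular cardinal larger than the cardinality of every $\Delta^n\times G$, $G\in\mathcal G$. Let $K$ be the cone, with apex $v$ of label $p$, on a discrete set of vertices $w_\beta$, $\beta<\lambda$, of label $q$. Let $K'$ have the same vertices $w_\beta$, and vertices $v_\alpha$, $\alpha<\lambda$, of label $p$. Its simplices are the faces of the sets $\{v_{\alpha_1},\dots,v_{\alpha_k},w_\beta\}$ with all $\alpha_i\geq\beta$. Define $f\colon K'\to K$ by $v_\alpha\mapsto v$ and $w_\beta\mapsto w_\beta$.

Let $K'_\gamma$ and $K_\gamma$ be obtained by deleting the vertices of index greater than $\gamma$. The map $K'_\gamma\to K_\gamma$ has the section $v\mapsto v_\gamma$, which is a homotopy inverse by a linear homotopy. Every map from $\Delta^n\times G$ to $|K'|$ or $|K|$ lands in one of these subcomplexes. So $\Map(G,f)$ is a filtered colimit of weak equivalences.

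The $q$-stratum of $|K'|$ is the disjoint union of the open stars of the $w_\beta$. Any map $|K|\to|K'|$ sends $v$ into the open star of some $v_\alpha$. It then sends each component of $|K|_q$ into the open star of a vertex $w_\beta$ adjacent to $v_\alpha$, so that $\beta\leq\alpha$. Thus it is not surjective on components of the $q$-stratum, and $f$ has no homotopy inverse.

In a cofibrantly generated simplicial model structure on $\Top_P$, the bifibrant objects form a presentable $\infty$-category \cite[Proposition A.3.7.6]{HTT}. Some set of objects therefore detects the homotopy equivalences between them. So they cannot include all polyhedra.
\end{proof}

\begin{prop}
A class of filtered spaces that contains all stratified Euclidean neighbourhood retracts is not equivalent, as an $\infty$-category, to an $\infty$-category of presheaves.
\end{prop}

\begin{proof}
Let $X=[0,1]$, with $X_p=\{0\}\cup\{1/n\mid n\geq1\}$ and $X_q$ its complement. Let $X'=\{0\}\sqcup(0,1]$. The map $X'\to X$ is not a homotopy equivalence, since $X'$ is disconnected.

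Suppose that the class is an $\infty$-category of presheaves, and let $K$ correspond to a representable, so that $\Map(K,-)$ preserves pushouts. For open sets $U,V\subseteq X$, (H2) shows that $U\cup V$ is the pushout of $U\leftarrow U\cap V\to V$. By induction, every map $K\to X$ is homotopic to a map into one member of any given finite open cover. As $X_p$ is totally disconnected, homotopies of maps $K\to X$ are stationary on $K_p$. It follows that the image of any map $h\colon\Delta^n\times K\to X$ meets $X_p$ in at most one point.

If that point is $0$, then $h$ takes values in $\{0\}\cup X_q$, in which $\{0\}$ is a path component. So $h^{-1}(0)$ is a union of path components of a $\Delta$-generated space, and is open. In all cases, $h$ factors continuously through $X'$. Thus $\Map(K,X')=\Map(K,X)$. This is a contradiction, since representables detect equivalences.
\end{proof}

\begin{remark}
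The same proof shows that $X'\to X$ is a $\{K\}$-equivalence for every compressible $K$. In particular, on arbitrary filtered spaces, neither conical equivalences nor the weak equivalences of \cite{Dou} preserve the path components of the underlying space.
\end{remark}

\appendix
\section{Simplicial approximation over arbitrary posets}\label{app}

For finite complexes, a theorem of the following kind is proved by Waas \cite{WaaM}, who builds on work of Schwartz from 1971; see also \cite{DW}. We need it with no restriction on the complexes or on the poset, and give a direct proof.

\begin{theo}\label{thm:approx}
Let $T$ and $K$ be labelled complexes and $f\colon|T|\to|K|$ a map in $\Top_P$. There is a subdivision $T'$ of $T$, which is a labelled complex defining the same stratification, and a label preserving simplicial map $g\colon T'\to K$ homotopic to $f$.
\end{theo}

\begin{proof}
The \emph{level} of a point of $|T|$ is the dimension of the open simplex of $T$ that contains it. Call a subdivision \emph{good} if each skeleton $T^{(m)}$ is a full subcomplex of it. In a good subdivision:
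\begin{itemize}
\item[($*$)] a point $x$ lies in the same open simplex $e$ of $T$ as each vertex of maximal level in $\supp x$.
\end{itemize}
Indeed, if this level is $m$, then $\dim e\leq m$ by fullness, and the vertices of $\supp x$ lie in $\bar e$. By continuity, $\varphi\leq\varphi(x)$ on $\bar e$. It follows that a good subdivision, labelled by $\varphi$, is a labelled complex defining the given stratification.

\emph{Step 1: the subdivision.} We construct successive good subdivisions $T_0,T_1,\dots$, starting with the barycentric subdivision $T_0$. Given $T_n$, let $C_n$ be the full subcomplex on the vertices of level at least $n$. All its points have level at least $n$.

For $y\in|C_n|$ of level $n$, choose a vertex $w_y\in\supp f(y)$ with label $\varphi(y)$. Let $O_y$ be the set of $z\in|C_n|$ that satisfy $w_y\in\supp f(z)$ and lie in the open star, in $T$, of the open simplex containing $y$. This is an open neighbourhood of $y$, and its points of level $n$ lie in the stratum of $y$. The sets $O_y$, together with the set of points of level greater than $n$, form an open cover of $|C_n|$.

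Every open cover of a simplicial complex is refined by the closed vertex stars of some subdivision \cite[Theorem 16.4]{Mun}. Choose such a subdivision of $C_n$, and let $C_n'$ be its barycentric subdivision, which has the same property. The closed star in $C_n'$ of a vertex $v$ of level $n$ then lies in some $O_y$. Put $g(v)=w_y$. This vertex has label $\varphi(v)$.

Each simplex of $T_n$ is a join $\alpha*\beta$, where $\beta\in C_n$ and $\alpha$ has no vertex in $C_n$; either factor may be empty. Let $T_{n+1}$ consist of the joins $\alpha*\beta'$ with $\beta'\in C_n'$ and $\beta'\subseteq\beta$. To see that it is good, suppose that the vertices of $\alpha*\beta'$ lie in $T^{(m)}$, and take $\beta$ minimal. Since $C_n'$ is a barycentric subdivision, $\beta'\subseteq T^{(m)}$. Hence $\beta\subseteq T^{(m)}$, and $\alpha*\beta\subseteq T^{(m)}$ because $T_n$ is good.

The later steps do not alter $T^{(n)}$. So the $T_n$ stabilize on each simplex of $T$ and define a good subdivision $T'$, and $g$ is defined on all its vertices.

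\emph{Step 2: $g$ is simplicial.} For a simplex $\sigma$ of $T'$, let $\sigma_{\geq n}$ be the face spanned by its vertices of level at least $n$. We claim:
\begin{itemize}
\item[($**$)] if $v$ is a vertex of $\sigma$ of level $n$ and $y\in\sigma_{\geq n}$, then $g(v)\in\supp f(y)$.
\end{itemize}
Since $|C_n|\supseteq|C_{n+1}|\supseteq\cdots$, all vertices of $T'$ of level at least $n$ lie in $|C_n|$. Let $\rho$ be a simplex of $T_{n+1}$ containing $\sigma$. As $C_n'$ is full in $T_{n+1}$, the set $\rho\cap|C_n|$ is a face of $\rho$. It contains $\sigma_{\geq n}$ and has $v$ as a vertex. So $\sigma_{\geq n}$ lies in the closed star of $v$ in $C_n'$, which proves $(**)$.

Taking for $y$ a vertex of $\sigma$ of maximal level, we get $g(\sigma)\subseteq\supp f(y)$. Hence $g$ is simplicial.

\emph{Step 3: the homotopy.} Write the barycentric coordinates of a point in $T'$ as $x=\sum_nx_n$, with $x_n$ supported on the vertices of level $n$. For $s\in[0,1]$, remove from $x$ a total mass $s$, starting with the lowest levels. Explicitly, put
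\[
\mu_n=\min\Big(|x_n|,\ \max\Big(0,\ s-\sum_{k<n}|x_k|\Big)\Big),\qquad x'=\sum_{x_n\neq0}\mu_n\frac{x_n}{|x_n|},\qquad x''=x-x'.
\]
These vectors depend continuously on $(x,s)$, and $|x'|=s$. Extend $g$ linearly, and define
\[
H(x,s)=g(x')+(1-s)\,f\Big(\frac{x''}{1-s}\Big)\quad\text{for }s<1,\qquad H(x,1)=g(x).
\]
Let $s<1$ and $y=x''/(1-s)$. If $v\in\supp x'$ has level $n$, then $y$ is supported on levels at least $n$. By $(**)$, the vector $H(x,s)$ has the same support as $f(y)$. So it is a point of $|K|$ in the stratum $\varphi(y)$. The support of $y$ contains the vertices of maximal level of $\supp x$, so $\varphi(y)=\varphi(x)$ by $(*)$. Thus $H$ preserves strata.

For a closed simplex $\sigma$ of $T'$, the set $f(\sigma)\cup g(\sigma)$ lies in a finite subcomplex of $K$. The formula is then continuous on $\sigma\times[0,1]$, because the second term has mass $1-s$. Hence $H$ is continuous, and it is a homotopy from $f$ to $g$.
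\end{proof}

\begin{thebibliography}{Dou21b}

\bibitem[AFR19]{AFR} D.~Ayala, J.~Francis and N.~Rozenblyum, \emph{A stratified homotopy hypothesis}, J. Eur. Math. Soc. 21 (2019).

\bibitem[BF02]{BF} H.-J.~Baues and D.~L.~Ferrario, \emph{Homotopy and homology of fibred spaces}, arXiv:math/0208187.

\bibitem[BR13]{BR} T.~Barthel and E.~Riehl, \emph{On the construction of functorial factorizations for model categories}, Algebr. Geom. Topol. 13 (2013).

\bibitem[CD09]{CD} B.~Chorny and W.~G.~Dwyer, \emph{Homotopy theory of small diagrams over large categories}, Forum Math. 21 (2009).

\bibitem[Cho03]{Cho} B.~Chorny, \emph{The model category of maps of spaces is not cofibrantly generated}, Proc. Amer. Math. Soc. 131 (2003).

\bibitem[CM20]{CM} P.~Cagne and P.-A.~Melli\`es, \emph{On bifibrations of model categories}, Adv. Math. 370 (2020).

\bibitem[Col06]{Col} M.~Cole, \emph{Mixing model structures}, Topology Appl. 153 (2006).

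\bibitem[DF87]{DF} E.~Dror Farjoun, \emph{Homotopy theories for diagrams of spaces}, Proc. Amer. Math. Soc. 101 (1987).

\bibitem[DK84]{DK} W.~G.~Dwyer and D.~M.~Kan, \emph{Singular functors and realization functors}, Indag. Math. 46 (1984).

\bibitem[Dou18]{DouS} S.~Douteau, \emph{A simplicial approach to stratified homotopy theory}, arXiv:1801.04797.

\bibitem[Dou21a]{Dou} S.~Douteau, \emph{Homotopy theory of stratified spaces}, Algebr. Geom. Topol. 21 (2021); arXiv:1911.04921.

\bibitem[Dou21b]{DouKQ} S.~Douteau, \emph{A stratified Kan--Quillen equivalence}, arXiv:2102.04876.

\bibitem[DW21]{DW} S.~Douteau and L.~Waas, \emph{From homotopy links to stratified homotopy theories}, arXiv:2112.02394.

\bibitem[Elm83]{Elm} A.~D.~Elmendorf, \emph{Systems of fixed point sets}, Trans. Amer. Math. Soc. 277 (1983).

\bibitem[FR08]{FR} L.~Fajstrup and J.~Rosick\'y, \emph{A convenient category for directed homotopy}, Theory Appl. Categ. 21 (2008).

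\bibitem[GM80]{GM} M.~Goresky and R.~MacPherson, \emph{Intersection homology theory}, Topology 19 (1980).

\bibitem[Hai18]{Hai} P.~J.~Haine, \emph{On the homotopy theory of stratified spaces}, arXiv:1811.01119.

\bibitem[Hir03]{Hir} P.~S.~Hirschhorn, \emph{Model categories and their localizations}, Amer. Math. Soc., 2003.

\bibitem[Hov99]{Hov} M.~Hovey, \emph{Model categories}, Amer. Math. Soc., 1999.

\bibitem[Kin85]{King} H.~C.~King, \emph{Topological invariance of intersection homology without sheaves}, Topology Appl. 20 (1985).

\bibitem[Lur09]{HTT} J.~Lurie, \emph{Higher topos theory}, Princeton Univ. Press, 2009.

\bibitem[Lur17]{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[Mil13]{Mil} D.~A.~Miller, \emph{Strongly stratified homotopy theory}, Trans. Amer. Math. Soc. 365 (2013).

\bibitem[Mun84]{Mun} J.~R.~Munkres, \emph{Elements of algebraic topology}, Addison-Wesley, 1984.

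\bibitem[NL19]{NL} S.~J.~Nand-Lal, \emph{A simplicial approach to stratified homotopy theory}, Ph.D. thesis, University of Liverpool, 2019.

\bibitem[Qui88]{Qui} F.~Quinn, \emph{Homotopically stratified sets}, J. Amer. Math. Soc. 1 (1988).

\bibitem[Seg68]{Seg} G.~Segal, \emph{Classifying spaces and spectral sequences}, Publ. Math. Inst. Hautes \'Etudes Sci. 34 (1968).

\bibitem[tD08]{tD} T.~tom Dieck, \emph{Algebraic topology}, Eur. Math. Soc., 2008.

\bibitem[Waa21]{WaaM} L.~Waas, \emph{Stratified homotopy theory and a Whitehead group for stratified spaces}, arXiv:2102.06971.

\bibitem[Waa24]{Waa} L.~Waas, \emph{Presenting the topological stratified homotopy hypothesis}, arXiv:2403.07686.

\end{thebibliography}

\end{document}
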